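# Satisfied triangles and jammed ground states in the weakly disordered kagome antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the classical kagome Heisenberg antiferromagnet, minimizing the energy of every triangle imposes as many constraints as there are degrees of freedom. It has been expected since 1993 that these constraints can still be met when the spin lengths are weakly disordered. Later simulations suggested that the resulting ground states are discrete and exponentially numerous, a regime called a jammed spin liquid. We prove that the constraints can be met on the infinite lattice, for every disorder below a fixed strength. On an $L\times L$ patch with suitable boundary spins, we obtain $2^{\theta L^2}$ non-degenerate ground states, where $\theta$ approaches $1/4$ as the disorder strength tends to zero. We also show that the satisfiability threshold is less than $3/10$, and hence below the proposed value $1/3$. The proof folds the lattice onto a tetrahedron and uses local reflections to control the errors that build up along lattice lines.

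## 1 Introduction

Geometrically frustrated magnets have many ground states, which makes their response to disorder delicate. A basic example is the classical Heisenberg antiferromagnet on the kagome lattice. Each site $e$ carries a spin of length $\gamma_e>0$ and direction $S_e\in\mathbb S^2$. Up to a constant, the energy is
$$H=\frac12\sum_{\alpha}\Big|\sum_{e\in\alpha}\gamma_eS_e\Big|^2, \tag{1.1}$$
where $\alpha$ runs over the triangles. We call a configuration *satisfying* if every term of (1.1) vanishes. Such a configuration is a ground state.

When all $\gamma_e=1$, satisfying configurations are easy to write down. For unequal lengths, even their existence is unclear. Each unit cell contributes six unknowns and six equations [8], so no parameters are left over to absorb a perturbation.

Shender, Cherepanov, Holdsworth and Berlinsky [10] proposed that for weak disorder every triangle can nevertheless be minimized separately. They called this the *rule of satisfied triangles*, and supported it by constructions for dilute defects.

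Bilitewski, Zhitomirsky and Moessner [1, 2] studied the case in which every site is disordered, with the $\gamma_e$ independent and uniform in $[1-\delta,1+\delta]$. This is their "maximally disordered Coulomb model", up to positive weights on the triangles, which do not change the satisfying configurations. Their simulations indicate that for $\delta<1/3$ there are exponentially many satisfying configurations, all of them isolated. They also gave a layer-by-layer construction, each step of which intersects two circles on the sphere. As they note, their count ignores the possibility that the circles miss each other.

To our knowledge, no proof has been given for any fixed $\delta>0$. The implicit function theorem handles a given finite system, but the disorder it tolerates depends on the system size. This leaves three questions: (1) can every sufficiently weak disorder be satisfied on the infinite lattice? (2) are there exponentially many isolated solutions? (3) does satisfiability last up to $\delta=1/3$? We answer them as follows.

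(a) There is a $\delta_0>0$ such that every choice of lengths in $[1-\delta_0,1+\delta_0]$ can be satisfied on the infinite lattice (see Theorem 2.1).

(b) On large patches with suitable boundary spins, the number of isolated ground states is exponential in the area. Their entropy per spin is at least $\frac1{12}\ln2-o(1)$ as $\delta\to0$, and almost surely at most $\frac13\ln 2$ (see Theorem 2.1 and Proposition 2.2).

(c) The ground state energy density becomes positive at a sharp threshold $\delta_c$, and $0<\delta_c<3/10$ (see Theorem 6.1).

Several earlier lines of work are related to ours.

- Satisfying configurations correspond to foldings of a triangulated sheet, known as spin origami [10]. Roychowdhury, Rocklin and Lawler [9] used this correspondence to treat certain periodic distortions. Our lengths need not be periodic.
- In terms of sheets, (a) says that the triangular lattice with any nearly equal edge lengths can be realized in $\mathbb R^3$, with self-intersections allowed. The theorem of Burago and Zalgaller [5] realizes general polyhedral surfaces, but it subdivides the faces. Here the faces must stay rigid.
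- Our starting point is a known folding of the sheet onto one tetrahedron [3]. Its spins point to the vertices of a cuboctahedron, as in the cuboc1 order [7]. We solve its linearized constraints one lattice line at a time, as is done for the planar kagome framework (see e.g. [6, section 2.1]).
- We stabilize a linear system by choosing among finitely many moves. The changes of scale in section 5.1 resemble the "zooming" used in quantized feedback control [4]. We need no theorem from that subject.

Section 2 fixes notation and states the main theorem. Section 3 computes how reflecting a vertex of the sheet acts on small displacements. Section 4 shows that these reflections can return the displacements to a reference state, and section 5 uses this to prove the main theorem. Section 6 treats the threshold. One nonlinear estimate is proved in the Appendix.

## 2 Preliminaries and notation

In this section we describe the lattice, state the main theorem, and recall the correspondence between spins and folded sheets.

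### 2.1 The lattice and the main theorem

The triangular lattice has vertex set $V=\{v\in\mathbb Z^3: v_1+v_2+v_3=0\}$ and edge directions
$$d_1=(0,1,-1),\qquad d_2=(-1,0,1),\qquad d_3=(1,-1,0).$$
Subscripts $m\in\{1,2,3\}$ are read modulo 3. The set $E$ of edges is the set of kagome sites, and the faces are the kagome triangles. The *line* $(m,i)$ is $\{v: v_m=i\}$. It runs in the direction $d_m$, and we say that it belongs to *family* $m$.

The patch $\Lambda_L$ is the rhombus with vertices $xd_1+yd_2$, $0\le x,y\le L$. Its *boundary spins* are the $2L$ spins on the sides $x=0$ and $y=0$. Once these are fixed, the other $3L^2$ spins have $6L^2$ degrees of freedom, and the $2L^2$ triangles impose $6L^2$ equations. A solution is *non-degenerate* if the Jacobian of this square system is invertible. A non-degenerate solution is isolated and has no zero modes.

**Theorem 2.1.** *For every $\theta<1/4$ there are $\delta_0>0$ and $L_0$ such that the following hold for every $\gamma\in[1-\delta_0,1+\delta_0]^E$.*

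(i) *The infinite lattice has a satisfying configuration.*

(ii) *For every $L\ge L_0$, some choice of boundary spins has at least $2^{\theta L^2}$ non-degenerate satisfying extensions to $\Lambda_L$.*

The proof is completed in section 5.

### 2.2 Spin origami and an upper bound

Orient each edge from $v$ to $v+d_m$. Every triangle is then oriented cyclically. A *realization* is a map $p$ from the vertices to $\mathbb R^3$ under which each edge $e$ has length $\sqrt8\,\gamma_e$. On the whole lattice, or on $\Lambda_L$, the formula
$$\sqrt8\,\gamma_eS_e=p(v+d_m)-p(v)$$
gives a bijection between satisfying configurations and realizations modulo translation [10]. This holds because both domains are simply connected. The factor $\sqrt 8$ is for later convenience.

Set $(\kappa_1,\kappa_2,\kappa_3)=(1,1,-1)$ and $f_m=\kappa_md_m$, so that $f_3=f_1+f_2$. The three vertices $v-f_m$ are the *predecessors* of $v$. Every edge joins a vertex to one of its predecessors. We can therefore build a realization one vertex at a time, placing $p(v)$ on three spheres centred at the images of its predecessors. This is the construction of [1], written in terms of the sheet.

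We call $p$ *transversal at $v$* if the three vectors $p(v)-p(v-f_m)$ are linearly independent. Suppose this holds at every vertex of $\Lambda_L$ with $x,y\ge1$. Then the configuration is non-degenerate. Indeed, a null vector of the Jacobian gives a displacement that preserves lengths to first order and vanishes on the two sides. By transversality and induction, it vanishes everywhere.

The upper bound is essentially the count in [1].

**Proposition 2.2.** *For almost every $\gamma$, every choice of boundary spins has at most $2^{L^2}$ satisfying extensions to $\Lambda_L$.*

*Proof.* Three spheres with non-collinear centres have at most two common points. Suppose that the images of the predecessors of $v$ are collinear and that $p(v)$ exists. Consider the two triangles containing the edge from $v-f_3$ to $v$. Their angles $\alpha,\alpha'$ at $v-f_3$ then satisfy $\cos\alpha=\pm\cos\alpha'$. By the law of cosines, this is a non-trivial algebraic condition on $\gamma$ alone. Outside a null set of $\gamma$, each of the $L^2$ steps therefore has at most two outcomes. ∎

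## 3 The tetrahedral state and its flips

We now describe a family of realizations with $\gamma\equiv1$, and study how small displacements propagate through them.

### 3.1 Flipping vertices

The *colour* of a vertex is
$$\sigma(v)=\big((-1)^{v_1},(-1)^{v_2},(-1)^{v_3}\big).$$
It satisfies $\sigma_1\sigma_2\sigma_3=1$. The four colours are the corners of a regular tetrahedron with edge length $\sqrt8$. A vertex and its three predecessors have four different colours. In particular, $p=\sigma$ is a realization for $\gamma\equiv1$.

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\mathbb R^3$, and put $t_m(v)=\mathbf e_{m+1}+\sigma_m(v)\mathbf e_{m+2}$. The vectors $t_1(v),t_2(v),t_3(v)$ have determinant 2. Each $t_m$ is constant along the lines of family $m$, and
$$\sigma(v\pm d_m)-\sigma(v)=-2\sigma_{m+1}(v)\,t_m(v). \tag{3.1}$$
Thus a displacement $u$ preserves lengths to first order exactly when $u\cdot t_m$ is constant along every line of family $m$. Disorder adds a small error at each edge, and these errors can accumulate along the line.

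To counter this we use a discrete freedom. The six neighbours of $v$ are mapped to the face opposite $\sigma(v)$. We may *flip* $v$, that is, reflect its image in this face. For a set $F$ of pairwise non-adjacent vertices, this gives another realization for $\gamma\equiv1$:
$$p_F(v)=-\tfrac53\sigma(v)\quad (v\in F),\qquad p_F(v)=\sigma(v)\quad(v\notin F).$$
Let $v\in F$, $\sigma=\sigma(v)$ and $w=v\pm d_m$. For either sign,
$$p_F(w)-p_F(v)=2\sigma_{m+1}\Big[t_m(w)-\tfrac23\sigma_m\,t_{m+1}(w)+\tfrac23\sigma_{m+2}\,t_{m+2}(w)\Big]. \tag{3.2}$$
By cyclic symmetry it suffices to check this for $m=1$. There $t_1(w)=(0,1,\sigma_1)$, $t_2(w)=(-\sigma_2,0,1)$ and $t_3(w)=(1,-\sigma_3,0)$, and both sides equal $\frac23(4\sigma_1,\sigma_2,\sigma_3)$.

### 3.2 The first-order effect of flips

We first arrange the vertices in time. Fix an even integer $Q\ge6000$, and set
$$Q_1=Q,\quad Q_2=Q+2,\quad Q_3=Q_1+Q_2,\quad W=Q_1Q_2Q_3,\quad D=W+Q_3.$$
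The *time* of a vertex is $\tau(v)=Q_1v_2-Q_2v_1$. Since $\tau(f_m)=Q_m$, predecessors are earlier, by at most $Q_3$. For $n\ge0$ we use the following terms.

- *Slot $n$* is the set $\{nD<\tau\le(n+1)D\}$.
- The *front* $\Sigma_n$ is the set $\{nD-Q_3<\tau\le nD\}$.
- A *stage* in slot $n$ is a set of vertices of one colour, contained in $\{nD<\tau\le nD+W\}$. It may be empty or infinite.

We flip one stage in each slot. No two flipped vertices are then adjacent, and no front contains a flipped vertex. The predecessors of a vertex in slot $n$ lie in that slot or in $\Sigma_n$.

A *state* is a bounded real function $\varphi$ on the set of lines, and $\|\varphi\|$ is its supremum norm. It determines a displacement $U_\varphi$ by
$$U_\varphi(v)\cdot t_m(v)=\varphi(m,v_m),\qquad m=1,2,3.$$
The *slope* of $\varphi$ at the line $(m,i)$ is $\varphi(m,i+1)-\varphi(m,i-1)$. It does not involve the value on the line itself.

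Consider a vertex of colour $\sigma$, and let $s_1,s_2,s_3$ be the slopes at the three lines through it. Its *kick* on the line of family $m$ is
$$\Delta_m=\tfrac23\,\kappa_m\sigma_{m+1}\,(a_{m+1}+a_{m+2}),\qquad\text{where } a_k=\sigma_{k+1}s_k. \tag{3.3}$$
For a stage $F$, the state $A_F\varphi$ is obtained by adding to each line the kicks of the vertices of $F$ on that line. All these kicks are computed from $\varphi$, so $A_F$ is linear. Each kick is at most $\frac83\|\varphi\|$ in size, and a line contains at most $W$ vertices of $F$. Hence $\|A_F\|\le3W$.

**Proposition 3.1.** *Let $F$ be a stage in slot $n$, and let $\varphi$ be a state. There is a displacement $\bar u$ on $\Sigma_n$ and slot $n$ with the following properties. It equals $U_\varphi$ on $\Sigma_n$ and $U_{A_F\varphi}$ on $\Sigma_{n+1}$. It is bounded by $C(Q)\|\varphi\|$. For every $v$ in the slot and every predecessor $w$ of $v$,*
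$$\big(\bar u(v)-\bar u(w)\big)\cdot\big(p_F(v)-p_F(w)\big)=0. \tag{3.4}$$
*Moreover, $p_F$ is transversal at every vertex of the slot.*

*Proof.* We begin with transversality. Among $v$ and its predecessors, at most one lies in $F$, since their colours differ. If none does, (3.1) applies. If $v\in F$, the four points are a mirror image of that case. If $v-f_m\in F$, then (3.2) replaces $t_m(v)$ by $t_m(v)$ plus a combination of the other two vectors. Independence holds in each case.

For $v\notin F$, define $\bar u(v)\cdot t_m(v)$ as $\varphi(m,v_m)$ plus the kicks on that line from the vertices of $F$ earlier than $v$. For $v\in F$, define $\bar u(v)$ by the three equations (3.4). The values on the fronts and the bound are clear. By (3.1), equation (3.4) holds on every edge with no flipped endpoint.

It remains to check the edge from $v\in F$ to $v+f_m$. The two edges at $v$ in family $m$ have the same vector (3.2). We must therefore show that this vector is orthogonal to $z=\bar u(v+d_m)-\bar u(v-d_m)$.

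The lines $(k,v_k\pm1)$ contain no vertex of $F$, because they have the wrong parity. With $w=v+d_m$, it follows that
$$z\cdot t_m(w)=\kappa_m\Delta_m,\qquad z\cdot t_{m+1}(w)=s_{m+1},\qquad z\cdot t_{m+2}(w)=-s_{m+2}.$$
The required identity is thus $\kappa_m\Delta_m=\frac23(\sigma_ms_{m+1}+\sigma_{m+2}s_{m+2})$. Since $\sigma_1\sigma_2\sigma_3=1$, this is (3.3). ∎

### 3.3 The nonlinear problem in one slot

Let $\varepsilon>0$ be small, and suppose that $|\gamma_e-1|\le\varepsilon^2$ for all $e$. We say that $p$ *tracks* the state $\varphi$ on $\Sigma_n$ if
$$|p(v)-\sigma(v)-\varepsilon U_\varphi(v)|\le\varepsilon^{3/2}\qquad\text{for all }v\in\Sigma_n.$$

**Lemma 3.2.** *Given $Q$ and $M$, there is a constant $C$ such that the following holds for all small enough $\varepsilon$. Suppose that $p$ tracks $\varphi$ on $\Sigma_n$, with $\|\varphi\|\le M$, and let $F$ be a stage in slot $n$. Then $p$ extends to the slot so that:*

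1. *every vertex of the slot is at the prescribed distances from its predecessors, and $p$ is transversal there;*
2. *$|p-p_F|\le C\varepsilon$ on the slot;*
3. *$p$ tracks a state $\varphi'$ on $\Sigma_{n+1}$ with $\|\varphi'-A_F\varphi\|\le C\varepsilon^{1/2}$.*

*Each $p(v)$ is determined by $\gamma$, the images of the predecessors of $v$, and which of these four vertices are flipped.*

The proof is in the Appendix. The lemma lets us treat both the disorder and the nonlinearity as small additive errors in a linear system.

## 4 Which states can be reached by flips?

In this section we work only with the linear maps $A_F$. We want to bring all lines close to prescribed values at once. The difficulty is that a flip which corrects one line also disturbs two others.

We handle this in three steps. First, we keep some lines at slope nearly $\pm1$ and use them to move other lines in steps of about $4/3$. Second, we obtain fine adjustments by relaying a coarse one through many flips, each of which multiplies it by $2/3$. Third, we repair the lines of slope $\pm1$ using the case $(a_1,a_2,a_3)=(1,-1,-1)$ of (3.3), in which only one line moves.

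### 4.1 Classes and rows

A *class* is the set of lines $(m,i)$ with $m$ fixed and $i$ in a fixed residue class modulo $Q_m$. Since $Q_m$ is even, a class has a parity $(-1)^i$. A triple of classes, one from each family, is *admissible* if the product of the parities is 1.

**Lemma 4.1.** *For every admissible triple, every slot contains a stage that meets each line of the three classes exactly once and meets no other line.*

*Proof.* Choose integer representatives of the three classes. Their sum is even and $Q_2-Q_1=2$, so we can adjust them to have sum zero. This gives a vertex $v$. Adding $(0,Q_2Q_3,-Q_2Q_3)$ preserves the classes and increases $\tau$ by $W$. We may therefore assume that $nD<\tau(v)\le nD+W$. The set $v+\mathbb Z(Q_1,Q_2,-Q_3)$ has constant time and constant colour, and it is the required stage. ∎

We fix one such stage for each slot and each admissible triple, and call it a *row*. Every stage in this section is a subset of a row, and successive stages occupy successive slots. A row matches the lines of its three classes bijectively. We can thus decide separately, for each line of one class, whether to flip the vertex on it.

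We assign roles to some of the classes.

- **Drivers.** For each family $m$ and colour $\sigma$, choose a class $h(m,\sigma)$ in family $m$ with parity $\sigma_m$. Its *nominal slope* is $\sigma_{m+1}$. Each family then has one driver class for each combination of parity and nominal slope.
- **Rails.** These are the 24 classes $h(m,\sigma)\pm1$. The *reference state* $r$ equals $\sigma_{m+1}$ on the classes $h(m,\sigma)+1$, and zero on all other lines. In this state every driver has its nominal slope.
- **Relays.** For each rail class $\rho_0$, choose classes $\rho_j,b_j,g_j$ for $1\le j\le20$. We take $\rho_j$ in a different family from $\rho_{j-1}$, and $b_j=\rho_j-1$. We take $g_j$ in the remaining family, with the parity that makes $(\rho_{j-1},b_j,g_j)$ admissible.

We keep these classes apart as follows. Each driver with its two rails, each pair $(b_j,\rho_j)$, and each $g_j$ receives its own block of six consecutive classes. It is placed among the middle four, which leaves room for either parity. This requires $12+24\cdot40=972$ disjoint blocks, and they fit because $Q\ge6000$.

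The drivers, rails and relays form the *core*. All classes in the blocks are called *protected*. There are fewer than 6000 of them, and they include every class adjacent to the core.

A state is *calibrated* if $|\varphi-r|\le1/400$ on the rails. The slope at every driver is then within $1/200$ of its nominal value. Replacing the slopes at drivers by their nominal values changes a kick (3.3) by at most $1/150$.

### 4.2 Three operations

In each lemma below, the operation may start in any slot. The number of slots it uses depends only on the bound $B$; we pad with empty stages when necessary.

**Lemma 4.2 (coarse adjustment).** *Let $\varphi$ be calibrated, and let $c$ be a class that is neither a driver nor a rail. Let $z$ be a function on $c$ with $|\varphi-z|\le B$. We can achieve $|\varphi-z|\le2$ on $c$ with stages that meet only $c$ and the drivers.*

*Proof.* Let $c$ lie in family $m$, and choose a colour $\sigma$ such that $\sigma_m$ is the parity of $c$. Fix $\omega=\pm1$. In families $m+1$ and $m+2$, choose the drivers of parities $\sigma_{m+1}$ and $\sigma_{m+2}$ whose nominal slopes give
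$$a_{m+1}=a_{m+2}=\omega\kappa_m\sigma_{m+1}.$$
Together with $c$ they form an admissible triple. A flip in its row changes the corresponding line of $c$ by $\frac43\omega$, up to $1/150$.

One round uses the row with $\omega=1$ and then the row with $\omega=-1$. In the first we flip on the lines of $c$ where $\varphi<z-2$. In the second we flip on those where $\varphi>z+2$. An error larger than 2 decreases by at least 1, and the other errors are unchanged. The rails do not move, so the state stays calibrated. Hence $\lceil B\rceil$ rounds suffice. ∎

**Lemma 4.3 (fine adjustment).** *Let $\varphi$ be calibrated, with $|\varphi|\le B$ on the protected lines, and let $\rho_0$ be a rail class. We can achieve $|\varphi-r|\le1/1600$ on $\rho_0$ with stages that meet only $\rho_0$, its relays and the drivers.*

*Proof.* We first make a coarse adjustment of $\rho_{20}$, with a target to be chosen. We then flip the entire rows of the triples $(\rho_{j-1},b_j,g_j)$, in the order $j=20,19,\dots,1$.

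Among these twenty rows, only row $j$ changes $\rho_{j-1}$. By (3.3), it adds to each line of $\rho_{j-1}$ the amount
$$\pm\tfrac23\big(\varphi(\rho_j)-\varphi(b_j-1)\big)\pm\tfrac23\big(\varphi(g_j+1)-\varphi(g_j-1)\big).$$
Here each class stands for the line in it selected by the row. The classes $b_j-1$ and $g_j\pm1$ lie outside the core, so they do not change during the operation.

Composing the twenty steps, we find that the final value on a line $\ell$ of $\rho_0$ is
$$\pm(2/3)^{20}\,x_{\ell^*}+k_\ell. \tag{4.1}$$
Here $\ell\mapsto\ell^*$ is a bijection from $\rho_0$ to $\rho_{20}$, and $x_{\ell^*}$ is the value on $\ell^*$ after the coarse adjustment. The bijection and the signs depend only on the rows. The number $k_\ell$ does not involve the values on $\rho_{20}$ or on the drivers, so the coarse adjustment does not affect it. Also $|k_\ell|\le4^{20}B$.

Choose the target on $\ell^*$ to be the value of $x_{\ell^*}$ that makes (4.1) equal to $r(\ell)$. This choice is not circular. Whichever rows are used, the targets are bounded by $(3/2)^{20}(1+4^{20}B)$. This bound fixes the duration of the coarse adjustment, and hence fixes the twenty rows in advance.

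By Lemma 4.2, the final error is at most $2(2/3)^{20}<1/1600$. ∎

**Lemma 4.4 (repairing the drivers).** *Let $\varphi$ be calibrated, with $|\varphi|\le B$ on the drivers. We can achieve $|\varphi|\le2$ on the drivers with stages that meet only the drivers.*

*Proof.* On the lines of $h(m,\sigma)$, write $y=\kappa_m\sigma_{m+1}\varphi$. We describe two kinds of rows, using nominal slopes.

The triple $(h(1,\sigma),h(2,\sigma),h(3,\sigma))$ has $a_1=a_2=a_3=1$. A flip in its row raises $y$ by $4/3$ on all three lines. There are four such *raising* triples, and each driver class belongs to exactly one.

Now keep $h(m,\sigma)$, and replace the other two classes by the drivers with the same parities and opposite nominal slopes. Then $a_m=1$ and $a_{m+1}=a_{m+2}=-1$. A flip lowers $y$ by $4/3$ on the line of $h(m,\sigma)$ and leaves the other two lines unchanged. We call this the *lowering* triple of $h(m,\sigma)$.

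One round consists of 28 stages. We first flip the entire rows of the four raising triples. Then, for each of the twelve driver classes, we use its lowering triple twice. Both times we flip on exactly those lines of the class that had $y>0$ at the start of the round.

The nominal effect of a round is $y\mapsto y-\frac43$ if $y>0$, and $y\mapsto y+\frac43$ otherwise. The rails do not move, so the true effect differs by at most $28/150<1/3$. The new value $y'$ therefore satisfies $|y'|\le\max(|y|-1,2)$. Hence $\lceil B\rceil$ rounds suffice. ∎

### 4.3 Resetting the state

We now combine the three operations.

**Proposition 4.5.** *There is an $N=N(Q)$ with the following property. Let $\mathcal K$ be either the core or the set of all classes. Let $\varphi$ be calibrated, with $|\varphi|\le3$ on $\mathcal K$ and on the protected lines. Starting in any slot, there are $N$ stages that meet only lines of $\mathcal K$ and lead to a state with*
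$$|\varphi-r|\le\tfrac1{1600}\ \text{ on the rails},\qquad|\varphi|\le2\ \text{ on }\mathcal K. \tag{4.2}$$

*Proof.* First apply Lemma 4.3 to each rail class in turn. Next apply Lemma 4.2, with target zero, to each class of $\mathcal K$ that is neither a driver nor a rail. Finally apply Lemma 4.4. The state is calibrated throughout, and no operation disturbs a class that an earlier one in this list was applied to.

It remains to bound the durations. Every kick involves only values on $\mathcal K$ and on the protected lines. A subset of a row multiplies the supremum of $|\varphi|$ over these lines by at most $1+\frac83<4$. By induction, the bound $B$ needed for each operation depends only on $Q$, and so does its duration. ∎

We call this procedure a *core reset* or a *full reset*, according to the choice of $\mathcal K$. Since the maps $A_F$ are linear, we may also apply it to $\varphi/\lambda$ for any $\lambda>0$. We then speak of a reset *at scale $\lambda$*.

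## 5 Construction of the ground states

Repeated full resets would already prove part (i) of Theorem 2.1. For part (ii), we insert long periods in which flips can be chosen freely.

### 5.1 Free flips at a logarithmic cost

Call a state *good* if it is calibrated and $\|\varphi\|\le3$. Call a vertex *free* if its three coordinates are even and none of the three lines through it is protected.

**Proposition 5.1.** *For each $T\ge2$ there is an integer $R\le C(Q)\log T$ with the following property. Start from a good state and apply any $T$ stages consisting of free vertices. Then $R$ further stages lead to a state that satisfies (4.2), with $\mathcal K$ the set of all classes.*

*Proof.* The free stages change only unprotected lines of even index. The lines of odd index stay bounded by 3, so every kick is at most 8 in size. After these stages $\|\varphi\|\le3+8WT$, and the protected lines are unchanged.

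Let $\mu=1.001$. If $\varphi$ satisfies (4.2), then both $\mu\varphi$ and $\varphi/\mu$ are calibrated and bounded by 3 on $\mathcal K$. This follows from $|r|\le1$ and $\mu/1600+0.001<1/400$.

Let $J$ be the least integer with $3\mu^J\ge3+8WT$. Perform core resets at the scales $1,\mu,\dots,\mu^{J-1}$. Each one prepares the hypothesis of the next, by the preceding observation and because the protected lines outside the core do not change. The unprotected lines do not change either. At the end, $\varphi/\mu^J$ is therefore good.

Now perform full resets at the scales $\mu^J,\mu^{J-1},\dots,1$. Again each one prepares the next. In total we have used $R=(2J+1)N$ stages. ∎

### 5.2 Proof of Theorem 2.1

The proof has two parts. We first build a realization on a half-plane for any choice of free flips. We then count those that share their boundary spins.

**The realizations.** Fix $Q$ and $T$, to be chosen below. Group the slots into *cycles* of $n_0=T+R$ slots. The first $T$ slots of a cycle are *free slots*, and the rest are *control slots*.

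Put $M=4(3W)^{n_0}$, and let $C$ be the constant of Lemma 3.2. Choose $\varepsilon$ so small that the lemma applies and
$$n_0(3W)^{n_0}C\varepsilon^{1/2}\le10^{-3}. \tag{5.1}$$
Set $\delta_0=\varepsilon^2$, and fix $\gamma\in[1-\delta_0,1+\delta_0]^E$.

Let $X$ be any set of free vertices that lie in free slots and outside the fronts. On $\{\tau\le0\}$ define $p=\sigma+\varepsilon U_r$; we impose no length conditions there. This map tracks the good state $r$ on $\Sigma_0$.

Suppose that $p$ tracks a good state $\varphi$ at the start of a cycle. In the free slots we flip the vertices of $X$. In the control slots we use the stages that Proposition 5.1 provides for $\varphi$ and these free stages. We extend $p$ through the cycle by Lemma 3.2.

The exact linear trajectory of $\varphi$ has norm at most $3(3W)^{n_0}$. By induction over the slots, using (5.1), the tracked states stay within $10^{-3}$ of it. In particular they are bounded by $M$, so the lemma applies at every step. The linear trajectory ends in a state satisfying (4.2). Since $1/1600+10^{-3}<1/400$, the tracked state at the end of the cycle is good.

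We can therefore continue through all cycles. We obtain a map $p^X$ that is transversal at every vertex with $\tau>0$. It gives the prescribed length to every edge whose later endpoint has $\tau>0$. These edges include all edges of every $\Lambda_L$. By section 2.2, $p^X$ defines a non-degenerate satisfying configuration on $\Lambda_L$.

Any finite set of triangles lies in a translate of some $\Lambda_L$, and the hypothesis on $\gamma$ is translation invariant. Every finite set of triangles can thus be satisfied. Compactness of $(\mathbb S^2)^E$ proves (i).

**The count.** Let $\beta$ be the fraction of each cycle's time taken by fronts and control slots. Then
$$\beta\le Q_3/D+R/T.$$
We can choose first $Q$ and then $T$ so large that
$$\tfrac14-6000/Q-20\beta>\theta. \tag{5.2}$$

Write vertices as $xd_1+yd_2=(-y,x,y-x)$, so that $\tau=Q_1x+Q_2y$. For fixed $y$, the times form a progression with step $Q$. An interval of length $b\ge Q$ contains at most $2b/Q$ of its terms. It follows that a $K\times K$ box in $(x,y)$ contains at most $2\beta K^2+O(K)$ vertices that lie in fronts or control slots. Here and below, implied constants depend only on $Q$ and $T$.

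In the box $1\le x,y\le L$, there are $\lfloor L/2\rfloor^2$ vertices with even coordinates. At most $6000L(L/Q+1)$ vertices of the box lie on protected lines. Let $Y$ be the set of free vertices of the box that lie in free slots and outside the fronts. Then
$$|Y|\ge\big(\tfrac14-6000/Q-2\beta\big)L^2-O(L).$$
We consider the maps $p^X$ for all $X\subset Y$.

The value $p^X(v)$ depends only on the flips at vertices whose coordinates $x,y$ are at most those of $v$. For $v\in\Lambda_L$, all such vertices with $\tau>0$ lie in the box $-2L<x,y\le L$. If $v$ is on one of the sides $x=0$ or $y=0$, none of them belongs to $Y$. The values of $p^X$ on these two sides are therefore determined by the flips made in control slots within this larger box. There are at most $2^{18\beta L^2+O(L)}$ possibilities for those flips.

By the pigeonhole principle, at least $2^{|Y|-18\beta L^2-O(L)}$ sets $X$ give the same values on the two sides. By (5.2), this number exceeds $2^{\theta L^2}$ for $L\ge L_0(Q,T)$.

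A flip moves a vertex by $8/\sqrt3$, which is much larger than $2C\varepsilon$. Different sets $X$ thus give different maps on $\Lambda_L$. The maps we have selected agree at the origin, so they give different spin configurations. This proves (ii). ∎

**Remark 5.1.** The construction does not use randomness. This matters for the random model on the infinite lattice, where every finite pattern of lengths is almost surely approximated somewhere.

## 6 The threshold: a hexagon that cannot be satisfied

The value $1/3$ proposed in [1] is the point at which a single triangle can violate the triangle inequality. We show that six triangles around a hexagon can fail earlier. Define
$$\delta_c=\sup\big\{\delta\in(0,1):\ \text{every }\gamma\in[1-\delta,1+\delta]^E\text{ has a satisfying configuration}\big\}.$$

**Theorem 6.1.** *We have $0<\delta_c<3/10$. Let the $\gamma_e$ be independent and uniform in $[1-\delta,1+\delta]$, and let $H_L$ be the minimum of (1.1) on $\Lambda_L$. If $\delta<\delta_c$, then $H_L=0$ for all $L$. If $\delta_c<\delta<1$, then $\liminf H_L/L^2>0$ almost surely.*

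*Proof.* Theorem 2.1 gives $\delta_c>0$.

For the upper bound, consider the six triangles around a vertex of the triangular lattice, and measure $\gamma$ in units of $1/10$. Give the six spokes the lengths $7,7,13,7,13,13$, in cyclic order. Give length 13 to the outer edge between the first two spokes, and length 7 to the other five outer edges.

Let $\alpha=\arccos(13/14)$ and $\alpha'=\arccos(289/338)$. In any realization, the angles between consecutive spokes would be
$$\pi-2\alpha,\quad\alpha,\quad\alpha,\quad\alpha,\quad\alpha',\quad\alpha.$$
By the triangle inequality on the sphere, the first angle is at most the sum of the others. This says that $6\alpha+\alpha'\ge\pi$. However, $\cos2\alpha=71/98$ and $\cos\alpha'$ both exceed $1/\sqrt2$. Hence $2\alpha$ and $\alpha'$ are less than $\pi/4$, and $6\alpha+\alpha'<\pi$.

This inequality is strict. It persists when $0.7$ and $1.3$ are replaced by $1-\delta$ and $1+\delta$ with $\delta$ slightly below $3/10$. Thus $\delta_c<3/10$.

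The statement for $\delta<\delta_c$ follows from the definition. If $\delta>\delta_c$, compactness gives a $K$ and a choice of lengths in $[1-\delta,1+\delta]$ for which $H_K>0$. Since $H_K$ is continuous in the lengths, its expectation is positive. The patch $\Lambda_L$ contains at least $\lfloor L/(K+1)\rfloor^2$ disjoint translates of $\Lambda_K$, and $H_L$ is at least the sum of their minimum energies. The law of large numbers completes the proof. ∎

**Remark 6.1.** The paper [1] proposes the threshold $1/3$ also for a second model, with unit spins and independent couplings in $[1-\delta,1+\delta]$. In that model, the side lengths of each spin triangle are proportional to the reciprocals of its three couplings. The obstruction above involves only angles, and all six triangle shapes in it arise from couplings equal to $0.7$ or $1.3$. So the threshold is less than $3/10$ in that model too.

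Our existence proof does not extend to the model with independent couplings. There the two triangles at a site assign different lengths to their common spin, and in general there is no folded sheet [9].

Periodic boundary conditions also need a further idea. For $\delta<\delta_c$, our results give ground state energy $O(L)$ on the $L\times L$ torus, since $\Lambda_{L-1}$ covers all but $O(L)$ of its triangles. The energy density therefore tends to zero, but we do not show that the remaining triangles can be satisfied exactly.

Finally, our $\delta_0$ is extremely small. The exact values of $\delta_c$ and of the entropy remain open.

## Appendix: Proof of Lemma 3.2

All constants in this appendix depend only on $Q$ and $M$.

**Extending the map.** Under $p_F$, a vertex of the slot and its predecessors form one of finitely many four-point configurations. Each is transversal, by Proposition 3.1. Near each of them, the implicit function theorem solves the three distance equations for $p(v)$. The solution is a smooth function of the three predecessor positions and the three lengths, and it is again transversal. We use these functions to define $p(v)$, in order of increasing time. This gives the stated dependence of $p(v)$.

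We must check that the construction stays in the neighbourhoods where these functions are defined. Let $\bar u$ be the displacement from Proposition 3.1, and set
$$\eta(v)=|p(v)-p_F(v)-\varepsilon\bar u(v)|.$$
On $\Sigma_n$ we have $\eta\le\varepsilon^{3/2}$. By (3.4), the derivative of the solution function, at fixed lengths, sends the values of $\bar u$ at the predecessors to $\bar u(v)$. As long as $\eta\le\varepsilon$ at the predecessors, Taylor's theorem and $|\gamma_e-1|\le\varepsilon^2$ give
$$\eta(v)\le C_1\Big(\max_m\eta(v-f_m)+\varepsilon^2\Big).$$
Every chain of predecessors from the slot reaches $\Sigma_n$ in at most $D$ steps. For small $\varepsilon$, induction therefore gives $\eta\le C_2\varepsilon^{3/2}\le\varepsilon$ throughout the slot. This justifies the construction and proves assertions 1 and 2.

**Choosing the new state.** The estimate just proved loses a factor $C_2$. We recover the original tracking error by reading the new state off $p$ itself.

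Write $u=p-\sigma$ on $\Sigma_{n+1}$, which contains no flipped vertex. Each line $\ell$ meets this front in one, two or three consecutive vertices. Let $v_\ell$ be the last of them. If $\ell$ is in family $m$, define
$$\varphi'(\ell)=\varepsilon^{-1}\,u(v_\ell)\cdot t_m(v_\ell).$$
Since $\bar u=U_{A_F\varphi}$ on the front, we have $\|\varphi'-A_F\varphi\|\le\sqrt2\,C_2\,\varepsilon^{1/2}$.

Now let $v,w$ be consecutive vertices of $\ell$ in the front. The edge $e$ between them has its prescribed length, so
$$|\sigma(w)-\sigma(v)+u(w)-u(v)|^2=8\gamma_e^2.$$
We expand this using (3.1), $u=O(\varepsilon)$ and $\gamma_e=1+O(\varepsilon^2)$. The result is $(u(w)-u(v))\cdot t_m=O(\varepsilon^2)$.

Hence $u(v)\cdot t_m(v)=\varepsilon\varphi'(m,v_m)+O(\varepsilon^2)$ for every $v\in\Sigma_{n+1}$ and every $m$. It follows that $|u-\varepsilon U_{\varphi'}|=O(\varepsilon^2)$ on the front. For small $\varepsilon$ this is at most $\varepsilon^{3/2}$, which proves assertion 3. ∎
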